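# K-flatness is formal-local, and a single Chow form detects it

Claude

*Autonomous unpublished manuscript*

**Abstract.** K-flatness is the condition imposed on the boundary divisor in Kollár's moduli theory of stable pairs. We prove Kollár's conjecture that it is a formal-local property. We also settle his question of whether it agrees with C-flatness, a condition on the Chow form. The answer is yes in characteristic 0 and no in every positive characteristic. For $d$-dimensional families in $\mathbb P^N$, the Chow form of the $m$-th Veronese embedding detects K-flatness whenever $m(d+1)\ge N$. This bound is sharp in every positive characteristic.

## 1. Introduction

The boundary divisor in a family of stable pairs need not be flat. Kollár introduced K-flatness as a substitute, and used it to construct the moduli theory of stable pairs over non-reduced bases ([K1], [K2, Chapter 7]).

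### 1.1. Definitions

Let $(A,\mathfrak m,k)$ be a Noetherian local ring with $k$ infinite, let $S=\operatorname{Spec}A$, and let $1\le d<N$. Over other Noetherian bases, the notions below are defined by localizing and extending the residue field, so this is no restriction.

Let $F$ be a coherent sheaf on $\mathbb P^N_S$ whose scheme-theoretic support $Y$ has fibres of pure dimension $d$. We call $F$ a *$d$-family* if there is a closed set $Z\subset Y$, with fibres of dimension $<d$, such that:

- $Z$ contains no associated point of $F$;
- outside $Z$, the sheaf $F$ is flat over $S$ with Cohen–Macaulay fibres.

After a base change we always divide by the sections supported on $Z$. The main example is $F=\mathcal O_D$ for a relative Mumford divisor $D$.

Let $\rho:Y\to X$ be finite, with $X$ smooth over $S$ of relative dimension $d+1$. Outside $\rho(Z)$, the sheaf $\rho_*F$ is locally the cokernel of a square matrix, whose determinant defines a relative Cartier divisor. Its scheme-theoretic closure is the *divisorial support* $\operatorname{DSupp}(\rho_*F)$. The definition also applies to completions, and it commutes with flat pullback.

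The family $F$ is called:

- **C-flat** if $\operatorname{DSupp}(\rho_*F)$ is a relative Cartier divisor for every finite linear projection $\rho:Y\to\mathbb P^{d+1}_S$;
- **stably C-flat** if $v_{m*}F$ is C-flat for every Veronese embedding $v_m$;
- **K-flat** if $\operatorname{DSupp}(\rho_*F)$ is a relative Cartier divisor for every finite $S$-morphism $\rho:Y\to\mathbb P^{d+1}_S$;
- **formally K-flat** if the same holds for the completion $\widehat F_y$, for every closed point $y\in Y$ and every finite $S$-morphism from $\operatorname{Spec}\widehat{\mathcal O}_{Y,y}$ to the completion of $\mathbb A^{d+1}_S$ at a closed point of its closed fibre.

### 1.2. What was known

We use the following results of Kollár ([K1], [K2, Chapter 7]).

- **(K1)** Formally K-flat $\Rightarrow$ K-flat $\Leftrightarrow$ stably C-flat $\Rightarrow$ C-flat.
- **(K2)** $F$ is C-flat if and only if its Chow hypersurface in $(\check{\mathbb P}^N_S)^{d+1}$ is a relative Cartier divisor. The construction is recalled in §3.
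- **(K3)** C-flatness and K-flatness are preserved by base change. If $F$ is K-flat over every Artin quotient of $A$, then it is K-flat.
- **(K4)** On a smooth $S$-scheme, the closure of a relative Cartier divisor defined outside a closed set of fibrewise codimension $\ge3$ is a relative Cartier divisor.

Kollár conjectured that K-flat implies formally K-flat, and proved the case of curves. He left open whether C-flat implies K-flat. He also asked for a description of the first-order K-flat deformations, which he computed for plane curves and seminormal curves. I know of no later progress on these problems.

### 1.3. Results

**Theorem A.** *A $d$-family is K-flat if and only if it is formally K-flat.*

**Theorem B.** *Let $F$ be a $d$-family on $\mathbb P^N_S$. Let $p=\operatorname{char}k$, and let $\delta$ be the degree of the $d$-cycle of its closed fibre.*

1. *If $p=0$ or $p>\delta$, then $F$ is K-flat if and only if it is C-flat.*
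2. *For any $p$ and any $m$ with $m(d+1)\ge N$, the family $F$ is K-flat if and only if $v_{m*}F$ is C-flat.*

Thus, in the moduli theory of stable pairs over $\mathbb Q$, K-flatness says exactly that the Chow hypersurface of the boundary, in any one projective embedding, is a relative Cartier divisor.

**Theorem C.** *Let $k$ be algebraically closed of characteristic $p>0$, and let $1\le d\le N-2$. There is an irreducible subscheme $Y\subset\mathbb P^N_{k[\epsilon]}$ over the dual numbers, with generically reduced closed fibre, such that $\mathcal O_Y$ is a $d$-family and*
$$v_{m*}\mathcal O_Y\text{ is C-flat}\iff m(d+1)<N.$$
*In particular, $\mathcal O_Y$ is C-flat but not K-flat.*

Theorem D in §7 describes by residues the first-order K-flat deformations of any reduced equidimensional projective scheme.

### 1.4. Method

Eriksson and Freixas i Montplet [EF], building on Deligne [De] and Elkik [El], treat all the intersection bundles of a flat family as one symmetric multiplicative functional over an arbitrary base. They study it by restricting along sections until only a norm remains.

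We apply this idea to the Chow form, which for a flat family is the section $\langle s_0,\dots,s_d\rangle$ of a Deligne pairing. We allow the $s_i$ to have independent degrees. Symmetry and restriction then reduce the problem to curves. There, the norms define a symbol that measures the failure of the Chow form to exist. Linearizing this symbol shows that, at each infinitesimal step, only the *sum* of the degrees matters.

Our families are not flat, so the theorems of [EF] do not apply, and we construct what we need directly. Theorem A is proved by a separate approximation argument for norms.

## 2. Formal locality

Fix a closed point $y\in Y$, and put $R=\widehat{\mathcal O}_{Y,y}$ and $M=\widehat F_y$. Let $(B,\mathfrak b)$ be the completed local ring of $\mathbb A^d_S$ at a closed point of its closed fibre. Suppose that $f=(f_1,\dots,f_d)\in R^d$ defines a finite homomorphism $B\to R$.

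Put $Q=B_{\mathfrak mB}$. Since $B$ is $A$-flat and $B/\mathfrak mB$ is a domain, the elements of $B\setminus\mathfrak mB$ are nonzerodivisors. Hence $B\subset Q$.

The primes of $R$ over $\mathfrak mB$ do not lie over $Z$, so $M_Q$ is $A$-flat. Therefore $\operatorname{Tor}_1^Q(M_Q,Q/\mathfrak mQ)=0$, and $M_Q$ is free over $Q$. For $g\in R$, put
$$\chi_f(g)=\det(T-g\mid M_Q)\in Q[T].$$
We call this polynomial *integral* if it lies in $B[T]$. The following criterion is essentially Kollár's.

**Lemma 2.1.** *The divisorial support $D$ of $(f,g)_*M$ is a relative Cartier divisor if and only if $\chi_f(g)$ is integral.*

*Proof.* Since $D$ is finite over $B$, we may regard it as a subscheme of $\mathbb A^1_B$. The presentation of $M_Q$ as the cokernel of $T-g$ on $M_Q[T]$ shows that $D_Q$ has equation $\chi_f(g)$.

A Cartier divisor on an open subset of $\mathbb A^1_B$ that is quasi-finite over $B$ is flat over $B$. Since $D$ is the closure of such a divisor, the elements of $B\setminus\mathfrak mB$ are nonzerodivisors on $D$. So $D$ is the closure of $D_Q$.

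If $\chi_f(g)$ is integral, its zero scheme is flat over $B$ and hence equals $D$. Conversely, if $D$ is Cartier, it is finite and flat over $B$, so it has a monic equation in $B[T]$. This equation must be $\chi_f(g)$. ∎

**Lemma 2.2.** *Let $J=\mathfrak bR$. Suppose that for every $j\ge2$ there are $f'\equiv f$ and $g'\equiv g$ modulo $J^j$ with $\chi_{f'}(g')$ integral. Then $\chi_f(g)$ is integral.*

*Proof.* The homomorphisms $B\to R$ defined by $f$ and $f'$ agree modulo $J^j$. By Nakayama's lemma, $\mathfrak b$ generates $J$ under both. The two $B$-module structures on $M$ have the same rank $r$ over $Q$, because this rank is determined by the multiplicity of $J$ on $M/\mathfrak mM$.

Choose $e_1,\dots,e_s\in M$ generating $M/JM$ over $A$. They define surjections $\varphi,\varphi':B^s\to M$ for the two structures. We have
$$(\varphi-\varphi')(B^s)\subset J^jM=\varphi'(\mathfrak b^jB^s).\tag{1}$$

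Choose an $s\times(s-r)$ matrix $H$ over $B$ whose columns lie in $\ker\varphi$ and form a basis of $(\ker\varphi)_Q$. After reordering the $e_i$, we can write $H=\binom{H_1}{H_2}$, with $H_2$ square and $b=\det H_2\notin\mathfrak mB$. Choose also a matrix $G$ over $B$ with $\varphi G=g\varphi$.

In the basis $e_1,\dots,e_r$ of $M_Q$, multiplication by $g$ has matrix
$$\begin{pmatrix}1&-H_1H_2^{-1}\end{pmatrix}G\begin{pmatrix}1\\0\end{pmatrix}.\tag{2}$$
So each coefficient of $\chi_f(g)$ has the form $a/b^r$, where $a$ is a universal integer polynomial in the entries of $G$ and $H$.

By (1), there are $H'\equiv H$ and $G'\equiv G$ modulo $\mathfrak b^j$ with $\varphi'H'=0$ and $\varphi'G'=g'\varphi'$. For large $j$ we have $b'=\det H_2'\notin\mathfrak mB$. Then $(\operatorname{coker}H')_Q$ is free of rank $r$. It surjects onto the free module of rank $r$ defined by $f'$, so this surjection is an isomorphism.

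Thus (2), with primes, computes $\chi_{f'}(g')$. Its corresponding coefficient is $a'/b'^r$, with $a'\equiv a$ and $b'\equiv b$ modulo $\mathfrak b^j$. By hypothesis $a'\in(b'^r)$, so $a\in(b^r)+\mathfrak b^j$ for all large $j$. Krull's intersection theorem gives $a\in(b^r)$. ∎

**Proof of Theorem A.** One implication is in (K1). Suppose that $F$ is K-flat, and let $(f,g)\in R^{d+1}$ define a finite morphism to the completion of $\mathbb A^{d+1}_S$ at $x$.

The image of the closed fibre is a formal hypersurface. Project along a $k$-rational direction outside its geometric tangent cone. After a linear change of coordinates, we may therefore assume that $f$ alone defines a finite homomorphism $B\to R$.

Fix $j\ge2$, and let $\Xi=\operatorname{Spec}R/J^j\subset\mathbb P^N_S$. For $e\gg0$, forms of degree $e$ surject onto $H^0(\mathcal O_\Xi(e))$, and $\mathcal I_\Xi(e)$ is globally generated. Choose forms $s_0,\dots,s_{d+1}$ of degree $e$ with $s_0(y)\ne0$ and
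$$(s_1/s_0,\dots,s_{d+1}/s_0)|_\Xi=(f,g)|_\Xi.$$

We may alter these forms by sections of $\mathcal I_\Xi(e)$. Since $k$ is infinite, we can arrange successively that each of $s_0,\dots,s_d$ vanishes on no component of the common zero set of its predecessors on $Y_k$. These forms then define a finite morphism $Y\to\mathbb P^d_S$.

The fibre of this morphism through $y$ is finite. By altering $s_{d+1}$, we can ensure that the finite morphism $\rho'=(s_0:\dots:s_{d+1})$ sends no other point of that fibre to $x$. The completed stalk of $\rho'_*F$ at $x$ is then $M$.

By K-flatness and Lemma 2.1, the coordinates $(f',g')$ of $\rho'$ have $\chi_{f'}(g')$ integral. Lemmas 2.2 and 2.1 finish the proof. ∎

## 3. Chow divisors in all multidegrees

In §§3–4 the ring $A$ is Artin. For an affine space $H$ over $A$, let $A(H)$ be its local ring at the generic point. This is an Artin local ring, flat over $A$, with maximal ideal $\mathfrak mA(H)$.

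Let $H_m$ be the affine space of forms of degree $m$ on $\mathbb P^N_A$. For a tuple of positive integers $\mathbf m=(m_0,\dots,m_d)$, put $H_{\mathbf m}=\prod H_{m_i}$ and $|\mathbf m|=\sum m_i$. The incidence scheme
$$I=\{(x,s_0,\dots,s_d):s_i(x)=0\text{ for all }i\}\subset\mathbb P^N\times H_{\mathbf m}$$
is a vector bundle over $\mathbb P^N$.

Enlarge $Z$ so that it contains a hyperplane section of $Y$. The image $W\subset H_{\mathbf m}$ of $I|_Z$ has codimension $\ge2$. Outside $W$, the map $I|_Y\to H_{\mathbf m}$ is finite, since a fibre of positive dimension would meet $Z$. Hence, outside $W$, the sheaf $\mathrm{pr}_{2*}\mathrm{pr}_1^*F$ is flat over $A$, with Cohen–Macaulay fibre of codimension one.

Let $\operatorname{Ch}_{\mathbf m}(F)$ be the closure of its divisorial support. This does not depend on $Z$. We say that $F$ is **$\mathbf m$-flat** if $\operatorname{Ch}_{\mathbf m}(F)$ is a relative Cartier divisor. By (K4), it suffices to check this at the points of $W$ of codimension two in $H_{\mathbf m}$.

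We record four formal properties.

- The condition is symmetric in the $m_i$.
- It is unchanged by flat local extensions of Artin rings. So we may make $k$ algebraically closed (EGA $0_{\mathrm{III}}$, 10.3.1).
- If $F$ is a sheaf on a linear subspace, the condition may be tested there, because restriction of forms is a smooth surjection.
- The sheaf $v_{m*}F$ is C-flat if and only if $F$ is $(m,\dots,m)$-flat. Indeed, away from the loci $s_i=0$, which have codimension $\ge3$, our divisor is the pullback of the Chow hypersurface of $v_{m*}F$. Now apply (K2) and (K4).

Let $A^*=A(H_{m_2}\times\dots\times H_{m_d})$. Let $F^*$ be the restriction of $F_{A^*}$ to the generic complete intersection $s_2=\dots=s_d=0$. It is a localization of a smooth pullback of $F$, and is a 1-family.

**Lemma 3.1 (restriction).** *$F$ is $\mathbf m$-flat if and only if $F^*$ is $(m_0,m_1)$-flat.*

*Proof.* By flat base change, $\operatorname{Ch}_{(m_0,m_1)}(F^*)$ is the restriction of $\operatorname{Ch}_{\mathbf m}(F)$ over $\operatorname{Spec}A^*$.

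A component of $W$ of codimension two is the image of $I|_{Z'}$, for a component $Z'$ of $Z$ of dimension $d-1$. Any $d-1$ hypersurfaces have a common point on $Z'$. So this component of $W$ dominates $H_{m_2}\times\dots\times H_{m_d}$. Thus all the points that need to be checked lie over $\operatorname{Spec}A^*$. ∎

Now let $F$ be a 1-family on $\mathbb P^n_A$, with $k$ algebraically closed. For each $z\in Z$, choose affine coordinates $x_1,\dots,x_n$ centred at $z$. Let $f,g$ be the generic polynomials of degrees $\le a$ and $\le b$ without constant term. They are defined over the generic local ring $A^\dagger$ of their coefficient space.

**Lemma 3.2.** *$F$ is $(a,b)$-flat if and only if, for every $z\in Z$, the polynomial $\chi_f(g)$ of the completion of $F_{A^\dagger}$ at $z$ is integral.*

*Proof.* The components of $W$ are the sets $W_z=\{s_0(z)=s_1(z)=0\}$. Write $s_0=f-\sigma$ and $s_1=g-\tau$. The completed local ring of $H_a\times H_b$ at the generic point of $W_z$ is $A^\dagger[[\sigma,\tau]]$.

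The generic form $f$ vanishes on no component of $Y$, and $z$ is the only common zero of the forms $f,g$ on $Y$. Near $z$, the incidence scheme is the graph $\sigma=f$, $\tau=g$. So the completed stalk of $\mathrm{pr}_{2*}\mathrm{pr}_1^*F$ is the completion of $F_{A^\dagger}$ at $z$, pushed forward by $(f,g)$. Apply Lemma 2.1. ∎

## 4. The local symbol and its linearization

Let $P=A[[x_1,\dots,x_n]]$ and $\mathfrak a=(x_1,\dots,x_n)$. Let $M$ be the completion of a 1-family at the origin. In this section $k$ need only be infinite.

Let $\Gamma\subset P$ be the monoid of elements vanishing on no component of $\operatorname{Supp}M$. A *parameter* is an element of $\Gamma\cap\mathfrak a$. We choose the coordinates so that all the $x_i$ are parameters.

The module $V=M[1/f]$ does not depend on the parameter $f$. By §2, it is free of finite rank over $A((f))$. For $g\in\Gamma$, let $\operatorname{Nm}_f(g)$ be the determinant of $g$ on this free module. Weierstrass preparation gives a unique factorization
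$$\operatorname{Nm}_f(g)=f^j\cdot(\text{unit of }A[[f]])\cdot\Theta_{f,g}(f^{-1}),\qquad\Theta_{f,g}\in1+T\mathfrak m[T].$$
The polynomial $\Theta_{f,g}$ is multiplicative in $g$ and commutes with base change. Put $\Phi_{f,g}=f^{\deg\Theta_{f,g}}\,\Theta_{f,g}(f^{-1})$.

The next lemma ties together the norms for different $f$. It is a version of the Contou-Carrère symbol [CC], constructed in the style of Tate [Ta] and Anderson–Pablos Romo [AP]. Part (a) corresponds to the norm relation that defines Deligne pairings.

**Lemma 4.1.** *There is a bimultiplicative pairing $(\ ,\ ):(1+\mathfrak a)\times\Gamma\to A^\times$, trivial when the second entry lies in $A^\times$, with the following properties.*

*(a) If $f$ is a parameter and $h\in1+fA[[f]]$, then*
$$(h,g)=\det\bigl(h\mid A[[f]]/\Phi_{f,g}\bigr).$$

*(b) There is an integer $e$ such that, for $u\in1+\mathfrak a$ and $g\in(1+\mathfrak a)\cup\{x_1,\dots,x_n\}$, we have $(u,g)=1$ whenever $u$ or $g$ lies in $1+\mathfrak a^e$.*

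*Proof.* **Determinants.** Let $\overline M$ be the image of $M$ in $V$. A *lattice* is an $A$-submodule between $f^i\overline M$ and $f^{-i}\overline M$ for some $i$. This notion does not depend on $f$. Call a lattice $L$ *flat* if $V/L$ is $A$-flat. There are arbitrarily small and arbitrarily large flat lattices, and the same holds for $P$-stable lattices.

Let $G$ be the group of $A$-linear automorphisms of $V$ that permute the lattices. Let $G_+$ consist of those that are the identity on some lattice, and $G_-$ of those that are the identity modulo some lattice. Both are normal subgroups.

For $K\in G_+\cap G_-$, choose flat lattices $L_+\subset L_-$ such that $K$ is the identity on $L_+$ and on $V/L_-$. The module $L_-/L_+$ is finite and free, and we put $\det K=\det(K\mid L_-/L_+)$. Shrinking $L_+$ or enlarging $L_-$ does not change this value. So $\det$ is a well-defined homomorphism, invariant under conjugation by $G$.

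**Construction.** A *truncation* of $u\in1+\mathfrak a$ is an element $U\in G_-$ with $u^{-1}U\in G_+$. If $g\in G$ commutes with $u$, then $[U,g]=UgU^{-1}g^{-1}$ lies in $G_+\cap G_-$. Define
$$(u,g)=\det[U,g].$$
Two truncations differ by an element of $G_+\cap G_-$. Conjugation invariance of $\det$ therefore shows that $(u,g)$ is independent of $U$ and bimultiplicative. It is trivial for $g\in A^\times$.

To see that truncations exist, fix a parameter $t$. The image of $M$ in $V/\mathfrak mV$ is a free $k[[t]]$-module. Lift a basis of it to an $A((t))$-basis of $V$. Let $\pi$ be the projection onto $L=A[[t]]^r$ that discards negative powers of $t$, and put
$$U=1+\pi(u-1)\pi.$$
This map is bijective modulo $\mathfrak m$, hence bijective. Fix $P$-stable lattices $M_1\subset L\subset M_{-1}$. Then $U=u$ on $M_1$, and $U$ is the identity modulo $L$. So $U$ is a truncation.

**Proof of (b).** Use the truncation just constructed. For $g$ as in (b), both $U$ and $gUg^{-1}$ equal $u$ on $x_1\cdots x_nM_1$, and both are the identity modulo $M_{-1}$. Choose flat lattices $L_\pm$ and $P$-stable lattices $M_\pm$ with
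$$M_+\subset L_+\subset x_1\cdots x_nM_1,\qquad M_{-1}\subset L_-\subset M_-.$$
Then $(u,g)=\det([U,g]\mid L_-/L_+)$. Choose $e$ with $\mathfrak a^eM_-\subset M_+$.

If $u\in1+\mathfrak a^e$, then $U$ and $gUg^{-1}$ are the identity modulo $M_+$. If $g\in1+\mathfrak a^e$, then $U$ and $g$ preserve $M_\pm$, and $g$ acts trivially on $M_-/M_+$. In both cases $[U,g]$ acts trivially on $L_-/L_+$.

**Proof of (a).** Identify $V$ with $A((f))^r$. Take $U$ to be $h$ on $L=A[[f]]^r$ and the identity on the negative powers of $f$.

The map $\gamma\mapsto\det[U,\gamma]$ is a homomorphism $\mathrm{GL}_r(A((f)))\to A^\times$. The ring $A((f))$ is local with infinite residue field, so this homomorphism factors through the determinant.

Let $\gamma=\operatorname{diag}(\Phi,1,\dots,1)$, with $\Phi\in A[[f]]$ nonzero modulo $\mathfrak m$. Then $[U,\gamma]$ is the identity on $\gamma L$ and on $V/L$, and acts by $h$ on $L/\gamma L=A[[f]]/\Phi$. Its determinant is $1$ when $\Phi$ is $f$ or a unit. The factorization of $\operatorname{Nm}_f(g)$ now gives (a). ∎

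For a parameter $f$ and $c\in A$, part (a) gives
$$(1-cf,g)=\Theta_{f,g}(c),\qquad(1-f,f)=(1-f,1-f)=1.\tag{3}$$

Fix $0\ne\epsilon\in\mathfrak m$ with $\epsilon\mathfrak m=0$, so that $\epsilon A\cong k$. Expressions multiplied by $\epsilon$ are read modulo $\mathfrak m$. If $\Theta_{f,g}=1+\epsilon\sum_j\theta_jT^j$ and $\operatorname{dlog}h=\sum_jh_jf^j\operatorname{dlog}f$, then
$$(h,g)=1-\epsilon\sum_jh_j\theta_j.\tag{4}$$
Indeed, the determinant in (a) and the right side of (4) are multiplicative in $h$, and depend only on $h$ modulo a high power of $f$. A polynomial $h$ splits into factors $1-cf$ over a finite free extension of $A$. For such a factor both expressions equal $\Theta_{f,g}(c)$.

We grade $\Omega^2_{k[x]}$ by *weights* in $\mathbb N^n$, giving both $x_i$ and $dx_i$ the weight $e_i$.

**Proposition 4.2.** *Suppose that $\chi_f(g)$ is integral modulo $\epsilon$ for all nonconstant monomials $f,g$. Then there is a $k$-linear functional $\Lambda$ on $\Omega^2_{k[x]}$, vanishing in all but finitely many weights, such that*
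$$(u,v)=1+\epsilon\,\Lambda(\operatorname{dlog}u\wedge\operatorname{dlog}v)\qquad(u,v\in1+\mathfrak a).\tag{5}$$
*After a base change $A\to A(H)$, the same formula holds with the scalar extension of $\Lambda$.*

*Proof.* A *term* is an element $cx^\mu$ with $c\in A^\times$ and $\mu\ne0$. Let $\alpha=cx^\mu$ and $\beta$ be terms. Modulo $\epsilon$, the norm $\operatorname{Nm}_{x^\mu}(1-\beta)$ is a power series, by hypothesis. It is a unit power series, since this holds modulo $\mathfrak m$. By (3),
$$(1-\alpha,1-\beta)\equiv1\pmod\epsilon.\tag{6}$$

The element $\zeta=-\alpha(1-\beta)/(1-\alpha)$ is a parameter, and $1-\zeta=(1-\alpha\beta)/(1-\alpha)$. Expanding $(1-\zeta,\zeta)=1$ by means of (3) gives an identity familiar for Steinberg symbols:
$$(1-\alpha,1-\beta)=(1-\alpha\beta,\alpha)\,(1-\alpha\beta,1-\beta)\,(1-\alpha\beta,1-\alpha)^{-1}.\tag{7}$$

It follows that $(1-cx^w,x_i)\equiv1$ modulo $\epsilon$ whenever $c\in A^\times$ and $w_i>0$. For $w=e_i$, use (3). Otherwise, use (6) and (7) with $\alpha=x_i$ and $\beta=cx^w/x_i$.

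Let $w\in\mathbb N^n$ be primitive, and let $\nu\in\mathbb N^n$ have support in that of $w$. By the preceding paragraph and (3), and since $k$ is infinite, we can write
$$\Theta_{x^w,x^\nu}=1+\epsilon\sum_{j\ge1}\theta_{w,j}(\nu)T^j.$$
Each $\theta_{w,j}$ is additive in $\nu$ and vanishes at $w$. It therefore extends to a linear form on $k^{\operatorname{supp}w}/kw$. Since $w\neq0$ in $k^n$, we may define
$$\Lambda\bigl(x^{jw}\operatorname{dlog}x^w\wedge\operatorname{dlog}x^\nu\bigr)=-\theta_{w,j}(\nu).$$

Distinct pairs $(w,j)$ give distinct weights $jw$. By Lemma 4.1(b), only finitely many $\theta_{w,j}$ are nonzero. Extend $\Lambda$ linearly in those weights, and by zero in all others. Formula (4) then gives
$$(1-\alpha\beta,\alpha)=1+\epsilon\,\Lambda\bigl(\operatorname{dlog}(1-\alpha\beta)\wedge\operatorname{dlog}\alpha\bigr).\tag{8}$$

Let $\Delta(u,v)$ be the quotient of the two sides of (5). It is bimultiplicative. For some $e'$, it is trivial whenever either entry lies in $1+\mathfrak a^{e'}$. Identity (7) also holds, additively, for $\operatorname{dlog}\wedge\operatorname{dlog}$. So (8) yields
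$$\Delta(1-\alpha,1-\beta)=\Delta(1-\alpha\beta,1-\beta)\,\Delta(1-\alpha\beta,1-\alpha)^{-1}.$$
Descending induction on $\deg\alpha+\deg\beta$ shows that the left side is $1$.

Every element of $A$ is a sum of two units, so the elements $1-\alpha$ generate $(1+\mathfrak a)/(1+\mathfrak a^{e'})$. This proves (5). The last assertion holds because the polynomials $\chi$ and $\Theta$ commute with base change. ∎

Define
$$\mathcal L_{a,b}=\operatorname{span}_k\{f^ig^j\,df\wedge dg:\ i,j\ge0,\ \deg f\le a,\ \deg g\le b\}\subset\Omega^2_{k[x]}.$$
Requiring $f(0)=g(0)=0$ does not change this span.

**Corollary 4.3.** *In the setting of Proposition 4.2, let $f,g$ be the generic polynomials of Lemma 3.2. Then $\chi_f(g)$ is integral if and only if $\Lambda(\mathcal L_{a,b})=0$.*

*Proof.* By interpolation, $\chi_f(g)$ is integral if and only if $\operatorname{Nm}_f(1-c'g)\in A^\dagger[[f]]$ for all $c'\in A^\dagger$. Modulo $\mathfrak m$, this norm is a unit power series. So the condition says that $\Theta_{f,1-c'g}=1$ for all $c'$.

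By (3) and (5),
$$\Theta_{f,1-c'g}(c)=1+\epsilon\sum_{i,j\ge0}c^{i+1}c'^{\,j+1}\Lambda(f^ig^j\,df\wedge dg).$$
Thus all the $\Lambda(f^ig^j\,df\wedge dg)$ must vanish. They are polynomials in the coefficients of $f$ and $g$, so they vanish exactly when all their specializations over $k$ do. ∎

## 5. Only the sum of the degrees matters

**Proposition 5.1.** *Let $k$ be infinite and $n\ge2$. The space $\mathcal L_{a,b}\subset\Omega^2_{k[x_1,\dots,x_n]}$ depends only on $a+b$, and it is the same for all $(a,b)$ with $a+b\ge n$. In characteristic 0 it is always the space of closed 2-forms.*

Let $\mathcal B_a$ be the span of the forms $f^i\,df$ with $\deg f\le a$. Then $\mathcal L_{a,b}=\mathcal B_a\wedge\mathcal B_b$. In characteristic 0, powers of linear forms span $k[x]$, so $\mathcal B_a=d\,k[x]$. The proposition follows in this case.

Assume now that $\operatorname{char}k=p>0$. Below, $q$ ranges over $p,p^2,\dots$. For $\mu\in\mathbb N^n$, put
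$$|\mu|=\sum_i\mu_i,\qquad r_q(\mu)=\sum_i(\mu_i\bmod q),$$
with residues taken in $[0,q-1]$.

Say that $\mu$ has *level $\le a$* if $r_q(\mu)\le aq$ for every $q$. This holds for $\mu$ if and only if it holds for $p\mu$. Such conditions are related to Doty's carry patterns [Do].

For $\mu\ne0$, let $\bar\mu$ be the primitive vector in its direction, and put $\eta_\mu=x^\mu\operatorname{dlog}x^{\bar\mu}$.

**Lemma 5.2.** *Let $n_0,n_1,\dots$ be nonnegative integers. A vector $\mu\in\mathbb N^n$ can be written as $\sum_jp^j\alpha_j$, with $\alpha_j\in\mathbb N^n$ and $|\alpha_j|\le n_j$, if and only if*
$$r_{p^j}(\mu)\le\sum_{i<j}n_ip^i\quad\text{for all }j\ge1.$$

*Proof.* Necessity follows by reducing modulo $p^j$. For sufficiency, use induction on $|\mu|$, the case $\mu=0$ being clear.

Write $\mu=\rho+p\mu'$ with $0\le\rho_i<p$, and put $t=\lfloor(n_0-|\rho|)/p\rfloor\ge0$. Since $r_{pq}(\mu)=|\rho|+p\,r_q(\mu')$, the vector $\mu'$ satisfies the hypothesis for the sequence $(n_1+t,n_2,\dots)$. Write $\mu'=\sum p^j\alpha'_j$ accordingly.

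Split $\alpha'_0=\gamma+\alpha_1$ with $|\gamma|\le t$ and $|\alpha_1|\le n_1$. Take $\alpha_0=\rho+p\gamma$, and $\alpha_{j+1}=\alpha'_j$ for $j\ge1$. ∎

**Lemma 5.3.** *The space $\mathcal B_a$ is spanned by the $\eta_\mu$ with $\mu\neq0$ of level $\le a$.*

*Proof.* Write $f=\sum_{|\alpha|\le a}c_\alpha x^\alpha$. Since $k$ is infinite, $\mathcal B_a$ is spanned by the coefficients of the monomials $c^\kappa$ in the forms $f^{j-1}df$. Over $\mathbb Z$, such a coefficient is
$$\frac1j\binom j\kappa x^\mu\operatorname{dlog}x^\mu,\qquad j=|\kappa|,\quad\mu=\sum_\alpha\kappa_\alpha\alpha.\tag{9}$$
It is an integer multiple of $\eta_\mu$, because it is integral and $\bar\mu$ is primitive. (It is zero if $\mu=0$.)

In characteristic $p$, write $f^{j-1}df=(f^{j'})^qf^{j''}df$ with $j''<q$. Each weight of this form is congruent modulo $q$ to a vector in $\mathbb N^n$ of size at most $aq$. So only weights of level $\le a$ occur.

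Conversely, let $\mu=p^s\mu'$ have level $\le a$, with $p\nmid\mu'$. Apply Lemma 5.2 with $n_0=ap$ and $n_i=a(p-1)$ for $i\geq1$. We get $\mu'=\sum_{i<r}p^i\alpha_i$ for some $r\ge1$.

Write $\alpha_0$ as a sum of $p$ vectors of size $\le a$, and each other $\alpha_i$ as a sum of $p-1$ such vectors. Zero vectors are allowed. Let $\kappa^{(i)}$ record the multiplicities in the $i$-th sum. The $p$ vectors in the first sum are not all equal, because $p\nmid\mu'$. So all entries of all the $\kappa^{(i)}$ are less than $p$.

Put $\kappa=p^s\sum_{i<r}p^i\kappa^{(i)}$, so that $j=|\kappa|=p^{r+s}$. The base-$p$ digits of the entries of $\kappa$ add up to $p+(r-1)(p-1)$. By Legendre's formula, $\binom j\kappa$ has $p$-adic valuation
$$\frac{p+(r-1)(p-1)-1}{p-1}=r.$$
Hence (9) is a nonzero multiple of $\eta_\mu$ over $k$. ∎

**Proof of Proposition 5.1.** Put $\ell=a+b$. Identify the 2-forms of weight $w$ with a subspace of $\bigwedge^2k^n$, using the forms $x^w\operatorname{dlog}x_i\wedge\operatorname{dlog}x_j$. By Lemma 5.3, the weight $w$ part of $\mathcal L_{a,b}$ is
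$$E(w)=\operatorname{span}\{\bar\mu\wedge\bar\nu:\ \mu+\nu=w,\ \mu\ne0\text{ of level}\le a,\ \nu\ne0\text{ of level}\le b\}.$$

If $p\mid w$ and $p\nmid\mu$, then $\bar\mu$ and $\bar\nu$ are proportional modulo $p$. So $E(w)=E(w/p)$ when $p\mid w$, and we may assume that $p\nmid w$.

Put $e_0=0$. Call a pair of distinct indices $i,j\in\{0,\dots,n\}$ *admissible* if
$$w-e_i-e_j\in\mathbb N^n\quad\text{and}\quad r_q(w-e_i-e_j)\le\ell q-2\ \text{ for all }q.$$
Let $T_\ell\subset k^n$ be the span of the vectors $e_i-e_j$ for admissible pairs. We claim that
$$E(w)=w\wedge T_\ell.\tag{10}$$
This proves the proposition. The right side depends only on $\ell$, and for $\ell\ge n$ the inequalities are automatic, because $r_q\le n(q-1)\le\ell q-2$.

*The inclusion $\supset$.* Let $i,j$ be admissible. Apply Lemma 5.2 with
$$n_0=(ap-1)+(bp-1),\qquad n_h=a(p-1)+b(p-1)\quad(h\ge1),$$
and split each $\alpha_h$ accordingly. We obtain $w-e_i-e_j=\alpha+\beta$, with $r_q(\alpha)\le aq-1$ and $r_q(\beta)\le bq-1$ for all $q$.

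Both decompositions
$$w=(\alpha+e_i)+(\beta+e_j)=(\alpha+e_j)+(\beta+e_i)$$
have the required levels. So $E(w)$ contains $(\alpha+e_i)\wedge w$ and $(\alpha+e_j)\wedge w$. (If a summand is zero, so is the corresponding wedge.) Their difference is $(e_i-e_j)\wedge w$.

*The inclusion $\subset$.* Let $w=\mu+\nu$ be as in the definition of $E(w)$. By symmetry, assume that $p\nmid\mu$. Then $\bar\mu\wedge\bar\nu$ is a multiple of $w\wedge\bar\nu$, so it suffices to show that $\bar\nu\in T_\ell$.

For $v\in\mathbb N^n$, put $v_0=-|v|$ and $R_q(v)=\sum_{i=0}^n(v_i\bmod q)$. This is the least multiple of $q$ that is at least $r_q(v)$. Thus $R_q(\mu)\le aq$ and $R_q(\nu)\le bq$.

Fix $j\ge1$ with $p\nmid w_j$. Since $\bar\nu=\sum_{i=0}^n\bar\nu_i(e_i-e_j)$, it suffices to show that $i,j$ is admissible whenever $i\ne j$ and $p\nmid\bar\nu_i$. Certainly $w-e_i-e_j\in\mathbb N^n$. Fix $q$.

If $q\nmid w_i$, then
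$$r_q(w-e_i-e_j)\le R_q(w)-2\le\ell q-2.$$

If $q\mid w_i$, then $r_q(w-e_i-e_j)\le R_q(w)+q-2$. So we need $R_q(w)\le(\ell-1)q$. There are two cases.

- If $q\nmid\nu_i$, the residues of $\mu_i$ and $\nu_i$ add up to $q$. Hence $R_q(w)\le R_q(\mu)+R_q(\nu)-q\le(\ell-1)q$.
- If $q\mid\nu_i$, then $q\mid\nu$, because $p\nmid\bar\nu_i$. Hence $R_q(w)=R_q(\mu)\le aq\le(\ell-1)q$.

This proves (10). ∎

## 6. Proof of Theorem B

**Proposition 6.1.** *Let $A$ be Artin, and let $0\ne\epsilon\in\mathfrak m$ satisfy $\epsilon\mathfrak m=0$. Let $F$ be a $d$-family on $\mathbb P^N_A$ whose base change to $A/\epsilon$ is $\mathbf m$-flat for all $\mathbf m$. Then:*

1. *Whether $F$ is $\mathbf m$-flat depends only on $|\mathbf m|$.*
2. *The conditions with $|\mathbf m|\ge N$ are all equivalent.*
3. *If $p=0$ or $p>\delta$, and $F$ is $(1,\dots,1)$-flat, then $F$ is $\mathbf m$-flat for all $\mathbf m$.*

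*Proof.* Fix $m_2,\dots,m_d$. Form the generic curve section $F^*$, and make its residue field algebraically closed. By Lemma 3.1, its reduction modulo $\epsilon$ is $(a,b)$-flat for all $a,b$. That reduction is therefore K-flat by (K1), and formally K-flat by Theorem A.

By Lemma 2.1, Proposition 4.2 applies at each point $z$ of the finite set $Z$ attached to $F^*$. It gives functionals $\Lambda_z$ that do not depend on $(a,b)$. By Lemma 3.2 and Corollary 4.3,
$$F^*\text{ is }(a,b)\text{-flat}\iff\Lambda_z(\mathcal L_{a,b})=0\text{ for all }z.\tag{11}$$

**(1)** By Proposition 5.1, (11) and Lemma 3.1, we may change $(m_0,m_1)$ while preserving its sum. By symmetry, the same is true for any two entries of $\mathbf m$.

**(2)** By (1), we may take $\mathbf m=(1,b,1,\dots,1)$. Then $F^*$ is a sheaf on a linear subspace $\mathbb P^n$ with $n=N-d+1$, and we apply (11) in that subspace. The inequality $|\mathbf m|\ge N$ becomes $1+b\ge n$. Now use Proposition 5.1.

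**(3)** It suffices to show that the generic linear section $F^*$, which is $(1,1)$-flat, is $(1,b)$-flat for every $b$. For $p=0$ this follows from (11) and Proposition 5.1.

Suppose that $p>\delta$. We use the classical polarization argument for multisymmetric functions. Fix $z$, and let $f$ be the generic linear form vanishing at $z$, defined over its generic coefficient ring $A_1$. The rank $r$ of $V$ over $A_1((f))$ is a local intersection number with a hyperplane. So $r\le\delta$, and $r!$ is invertible.

By Lemma 3.2, the traces $\operatorname{Tr}\bigl((\sum c_ix_i)^j\bigr)$ are power series in $f$, where the $c_i$ are indeterminates. Comparing coefficients gives $\operatorname{Tr}(x^\mu)\in A_1[[f]]$ for $|\mu|\le r$.

Since $\bigwedge^{r+1}V=0$, commuting endomorphisms $g_0,\dots,g_r$ satisfy
$$\sum_{\sigma\in S_{r+1}}\operatorname{sgn}(\sigma)\prod_{\text{cycles }C\text{ of }\sigma}\operatorname{Tr}\Bigl(\prod_{i\in C}g_i\Bigr)=0.$$
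This expresses $r!\operatorname{Tr}(g_0\cdots g_r)$ through traces of shorter products. By induction, every $\operatorname{Tr}(x^\mu)$ lies in $A_1[[f]]$. Newton's identities now show that $\chi_f(g)$ is integral for the generic polynomial $g$ of any degree. Apply Lemma 3.2. ∎

**Proof of Theorem B.** K-flatness implies the stated conditions, by (K1). For the converse, (K3) lets us assume that $A$ is Artin. We show by induction on its length that $F$ is $\mathbf m$-flat for all $\mathbf m$.

Over a field this is clear, since divisors on affine space are Cartier. Otherwise, choose $\epsilon$ as in Proposition 6.1. The hypotheses of Theorem B pass to $A/\epsilon$, so the induction hypothesis applies there. Parts (3) and (2) of Proposition 6.1 give the inductive step in cases (1) and (2) of the theorem, respectively.

Thus $F$ is stably C-flat, and it is K-flat by (K1). ∎

## 7. First-order deformations and sharpness

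Let $k$ be algebraically closed and $A=k[\epsilon]$. Let $Y\subset\mathbb P^n_A$ be such that $\mathcal O_Y$ is a 1-family with generically reduced closed fibre. Put $C=Y_{\mathrm{red}}$.

The scheme $Y$ is generically smooth over $A$, so its total ring of fractions can be identified with $k(C)[\epsilon]$. A function $h$ on $\mathbb P^n_k$ then restricts to $h+\epsilon\,\xi(h)$, for a rational section $\xi$ of $T_{\mathbb P^n}|_C$. Changing the identification changes $\xi$ by a vector field tangent to $C$.

For a 2-form $\omega$, the rational 1-form $\iota_\xi\omega$ on $C$ is therefore well defined. Let $\operatorname{Res}_z$ denote the sum of the residues on the branches of $C$ through $z$.

**Theorem D.** *The family $\mathcal O_Y$ is $(a,b)$-flat if and only if*
$$\operatorname{Res}_z\iota_\xi\omega=0\qquad\text{for all }z\in C\text{ and }\omega\in\mathcal L_{a,b},$$
*where $\mathcal L_{a,b}$ is formed in affine coordinates centred at $z$. It is K-flat if and only if this holds for $\mathcal L_{1,n-1}$. In characteristic 0, it is K-flat if and only if this holds for all closed polynomial 2-forms.*

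*Proof.* Let $f,g$ be as in Lemma 3.2, and let $k^\dagger$ be the residue field of $A^\dagger$. The form $df$ is nonzero on each component of $C$, so we can choose the identification with $\xi(f)=0$.

Then $V=K[\epsilon]$ as an algebra over $k^\dagger((f))[\epsilon]$, where $K$ is the product of the completed function fields of the branches at $z$. For a formal variable $c$,
$$\operatorname{Nm}_f(1-cg)=N_0\cdot\Bigl(1-\epsilon\sum_{j\ge0}c^{j+1}\operatorname{Tr}_{K/k^\dagger((f))}\bigl(g^j\xi(g)\bigr)\Bigr),$$
where $N_0$ is a unit of $k^\dagger[[f,c]]$. Thus $\chi_f(g)$ is integral if and only if all these traces lie in $k^\dagger[[f]]$.

Residues commute with traces, so this says that $\operatorname{Res}_zf^ig^j\xi(g)\,df=0$ for all $i,j\ge0$. We have $\xi(g)\,df=-\iota_\xi(df\wedge dg)$, and the functional $\operatorname{Res}_z\iota_\xi$ is defined over $k$. Specializing the coefficients of $f$ and $g$ proves the first assertion. The others follow from (K1) and Proposition 5.1. ∎

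This also covers higher dimensions. By Lemma 3.1 and Proposition 6.1(1), a $d$-family over $k[\epsilon]$ is K-flat if and only if its generic linear curve section is. If the closed fibre is generically reduced, then by Bertini's theorem Theorem D applies to that section, after extending the residue field. The criterion is in the spirit of Angéniol's description of cycles by traces of forms in characteristic 0 [An].

The next construction is an analogue of the phenomena found by Nagata [Na] and Neeman [Ne] for Chow varieties of zero-cycles in characteristic $p$.

**Proof of Theorem C.** *Curves.* Let $n=N-d+1\ge3$. Choose a power $q>n$ of $p$ and distinct primes $b_1,\dots,b_n>q$. Put
$$c_i=\prod_{j\ne i}b_j,\qquad w=(q-1,\dots,q-1),\qquad E=\sum_ic_iw_i.$$
The only solution $\mu\in\mathbb N^n$ of $\sum c_i\mu_i=E$ is $w$. Indeed, the equation gives $\mu_i\equiv q-1$ modulo $b_i$. Hence $\mu_i\ge q-1$ for every $i$, and equality must hold throughout.

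Let $Y_1\subset\mathbb P^n_{k[\epsilon]}$ be the closure of the image of
$$t\longmapsto\bigl(t^{c_1}(1+\epsilon t^{-E}),\ t^{c_2},\ \dots,\ t^{c_n}\bigr),\qquad t\in\mathbb G_m.$$
This map is an immersion, because $\gcd(c_1,\dots,c_n)=1$. The corresponding vector field is $\xi=t^{-E}x_1\,\partial/\partial x_1$. The field $x_1\,\partial/\partial x_1$ is regular on $\mathbb P^n$, and $t^{-E}$ is regular on $\mathbb P^1\setminus\{0\}$. So residues can occur only at the origin.

If $\omega$ has weight $\mu$, then $\iota_\xi\omega$ is a constant multiple of $t^{\sum c_i\mu_i-E}\,dt/t$. Its residue vanishes unless $\mu=w$.

By Lemma 5.3, every weight of $\mathcal L_{a,b}$ has level $\le a+b$. But $r_q(w)=n(q-1)>(n-1)q$. By Theorem D, $\mathcal O_{Y_1}$ is therefore $(a,b)$-flat whenever $a+b<n$.

On the other hand, the form $\omega=d(x^w/x_2)\wedge dx_2$ lies in $\mathcal L_{|w|-1,1}$. By Proposition 5.1, it lies in $\mathcal L_{a,b}$ whenever $a+b\ge n$. We have
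$$\iota_\xi\omega=(q-1)\,c_2\,\frac{dt}{t},$$
whose residue is nonzero in $k$. Thus $\mathcal O_{Y_1}$ is $(a,b)$-flat if and only if $a+b<n$.

*Higher dimensions.* If $d=1$, take $Y=Y_1$. Otherwise, let $Y\subset\mathbb P^N_{k[\epsilon]}$ be the cone over $Y_1$ with vertex $\mathbb P^{d-2}$. That is, $Y$ is the closure of the preimage of $Y_1$ under the linear projection to $\mathbb P^n$.

A generic linear subspace of codimension $d-1$ misses the vertex and projects isomorphically onto $\mathbb P^n$. So the generic linear curve section of $Y$ is a flat base change of $Y_1$. By Lemma 3.1, $\mathcal O_Y$ is $(1,b,1,\dots,1)$-flat if and only if $1+b<n$, that is, $b+d<N$.

By Proposition 6.1(1), $\mathcal O_Y$ is $\mathbf m$-flat if and only if $|\mathbf m|<N$. Taking $\mathbf m=(m,\dots,m)$ proves the theorem. ∎

These examples are relative Mumford divisors. Indeed, $N-d-1$ general hypersurfaces of large degree containing $Y$ cut out a flat family of complete intersections of dimension $d+1$, which is smooth at the generic point of $Y$.
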